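\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bLambda}{\bm{\Lambda}}
\newcommand{\bGamma}{\bm{\Gamma}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\tu}{\operatorname{tu}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\define}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{Products of Schubert Polynomials from Types A and C}
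\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive rule is given for multiplying a type C Schubert polynomial by the image of a twisted enriched type A Schubert polynomial, when their descents are separated. The rule also holds in equivariant $K$-theory. Its simplest case is the theorem of Anderson and Fulton comparing the two types. Other cases compute their comparison map on its whole domain, a family of structure constants of the symplectic flag variety, and a Pieri rule for the equivariant $K$-theory of every symplectic Grassmannian.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Anderson and Fulton \cite{AF} put the Schubert polynomials of types A and C on a common footing. To each permutation $w$ of the integers that moves only finitely many of them, they attach a twisted enriched Schubert polynomial $\bS^A_w$ in $\bLambda[x,y]$, where $\bLambda=\Z[z,c_1,c_2,\ldots]$. To each signed permutation $v$ they attach a polynomial $\bS^C_v$ in $\bGamma[x_+,y_+]$, where $\bGamma$ is a quotient of $\bLambda$; these are twists of the polynomials of \cite{BH} and \cite{IMN}. The quotient map extends to a homomorphism
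\[
\pi\colon \bLambda[x,y]\to\bGamma[x_+,y_+]
\]
which, for $i>0$, fixes $x_i$ and $y_i$ and sends $x_{1-i}$ to $z-x_i$ and $y_{1-i}$ to $z-y_i$. Their comparison theorem \cite[Theorem~12.1]{AF} says that if $w$ moves only positive integers, then $\pi(\bS^A_w)$ is the type C polynomial of the same permutation.

The theorem is silent about much of $\bLambda[x_+,y_+]$, beginning with $c_1=\bS^A_{s_0}$. To span this ring one needs all $w$ with no descent at a negative position, and for these $\pi(\bS^A_w)$ is in general a sum of several type C polynomials.

We compute this sum, and more generally the expansion
\[
\pi(\bS^A_w)\cdot\bS^C_u=\sum_v C^v_{w,u}\,\bS^C_v ,
\]
whenever there is a $k\ge0$ such that the descents of $w$ are at least $k$ and those of $u$ are at most $k$. The coefficient $C^v_{w,u}$ is a sum over certain tilings, each contributing a product of positive roots. With a few more tiles the same formula holds in equivariant $K$-theory, again with no cancellation. The theorem of Anderson and Fulton is a case in which $u$ is the identity and there is only one tiling.

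Geometrically, $\pi$ is restriction from a flag variety to the symplectic flag variety inside it, cf.~\cite{A}. For $u=\id$, positive rules in ordinary cohomology were given by Pragacz \cite{P} for Lagrangian Grassmannians and by Co\c skun \cite{C} for symplectic flag varieties. Halacheva, Knutson, and Zinn-Justin \cite{HKZ} found a rule in equivariant cohomology for Grassmannians, that is, for $u=\id$ and $w$ with one descent. Among products, the Pieri rule for symplectic Grassmannians \cite{BKT} was extended to equivariant cohomology by Li and Ravikumar \cite{LR}, and, in the Lagrangian case, to ordinary $K$-theory by Buch and Ravikumar \cite{BR}. Each of these problems is a special case of the one solved here. We know of no earlier positive rule for the equivariant restriction to symplectic flags, for products with separated descents in type C, or for the general symplectic Pieri coefficients in equivariant $K$-theory.

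In type A, products with separated descents were computed by Knutson and Zinn-Justin \cite{KZ} and by Huang \cite{H}. Fan, Guo, and Xiong \cite{FGX} recast the rule of \cite{KZ} in terms of the bumpless pipe dreams of \cite{LLS} and \cite{We}. Our square tiles are theirs, adapted to labels that carry two different orders. From \cite{FGX} we also take the idea of giving the rows independent parameters during the proof. Letting a row reflect and cross each column twice is Sklyanin's construction \cite{S}, and a reflection equation was used for symplectic restriction in \cite{HKZ}. What is new here is the reflecting piece, together with the choice of labels and orders that makes it compatible with the tiles.

The results are stated in the first four sections. All of them are proved in the fifth, and one finite calculation is tabulated in the last.

\medskip
\noindent\define{Question.} With no condition on descents, the $C^v_{w,u}$ include all structure constants of type A, and we have no rule for these. A more accessible problem may be to find reflecting pieces for types B and D. Do they exist?

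\medskip
\noindent\define{Notation.} Write $\bar\imath=1-i$, so that $\bar1=0$, and let
\[
I=\{\bar n<\cdots<\bar1<1<\cdots<n\}.
\]
The group $\Perm(I)$ is generated by the transpositions $s_i$ of $i$ and $i+1$. The group $W_n$ of \define{signed permutations} consists of those $v$ with $v(\bar\imath)=\overline{v(i)}$, written $v(1)\cdots v(n)$. Length and Bruhat order in $W_n$ refer to the generators $\hat s_0=s_0$ and $\hat s_i=s_is_{-i}$ for $0<i<n$. If $w$ moves only positive integers, $\hat w$ is the signed permutation that agrees with it on them.

Fix $0\le k<n$. A pair $w\in\Perm(I)$, $u\in W_n$ is \define{separated at $k$} if
\[
w(i)<w(i+1)\ \text{ for all } i<k,\qquad u(i)<u(i+1)\ \text{ for all } i>k .
\]
We use a variable $\beta$ of degree $-1$, and set $a\ominus b=(a-b)/(1+\beta b)$. A statement in square brackets stands for $1$ if it is true and $0$ if not.

\section{Schubert Classes and Fixed Points}

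Let $\cK^A$ be the ring $\Z[\beta][y_i: i\in I]$ with all $1+\beta y_i$ inverted. Let $\cK^C$ be $\Z[\beta,z,y_1,\ldots,y_n]$ with $1+\beta z$ and all $1+\beta y_i$ inverted. In $\cK^C$ we set $y_{\bar\imath}=z\ominus y_i$, which defines a homomorphism $\pi\colon\cK^A\to\cK^C$. The groups $\Perm(I)$ and $W_n$ act on these two rings by $\sigma(y_i)=y_{\sigma(i)}$, fixing $\beta$ and $z$. The root of the generator $s_i$ or $\hat s_i$ is
\[
\alpha_i=y_i\ominus y_{i+1}.
\]
In $\cK^C$ one has $\alpha_{-i}=\alpha_i$.

For either group there are unique functions $\xi_w$ from the group to the ring, indexed by the elements $w$ of the group, with $\xi_w(\id)=[w=\id]$ and
\begin{equation}\label{rec}
\xi_w(s\sigma)=
\begin{cases}
s(\xi_w(\sigma)) & \text{if } sw>w,\\
(1+\beta\alpha)\,s(\xi_w(\sigma))+\alpha\,s(\xi_{sw}(\sigma)) & \text{if } sw<w,
\end{cases}
\end{equation}
whenever $s$ is a generator, with root $\alpha$, and $s\sigma>\sigma$. We write $\xi^A_w$ and $\xi^C_v$ for the two families.

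These are the Schubert classes. Let $V$ have a basis $e_i$, $i\in I$, and a symplectic form with values in a line $\mathbb L$, pairing $e_i$ with $e_{\bar\imath}$. Let $\iota\colon \mathrm{Fl}^C\to\mathrm{Fl}^A$ be the inclusion of the self-perpendicular complete flags in $V$ into all complete flags. The diagonal tori of $GSp(V)$ and $GL(V)$ act, with fixed points $W_n$ and $\Perm(I)$. Take Schubert varieties with respect to the flag $F_q=\langle e_j: j>q\rangle$, indexed so that codimension is length. The formulas of \cite{AJS}, \cite{Bi} in cohomology and of \cite{G2}, \cite{Wi} in $K$-theory, written recursively, say that $\xi_w(\sigma)$ is the restriction to the fixed point $\sigma$ of
\begin{itemize}
\item the equivariant cohomology class of the Schubert variety of $w$, when $\beta=0$, $y_i=c_1(\C e_i)$, and $z=c_1(\mathbb L)$;
\item the equivariant $K$-theory class of its structure sheaf, when $\beta=-1$, $y_i=1-(\C e_i)^*$, and $z=1-\mathbb L^*$.
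\end{itemize}
(The existence of $\xi_w$ for variable $\beta$ follows from the second case: multiply the variables by $-\beta$ and divide by $(-\beta)^{\ell(w)}$.)

Restriction to fixed points is injective in both theories, so an identity among these functions is an identity of classes. The class $\iota^*\xi^A_w$ is the function $\sigma\mapsto\pi(\xi^A_w(\sigma))$ on $W_n$. By \eqref{rec}, $\xi_w(\sigma)$ is homogeneous of degree $\ell(w)$ and independent of $n$. It vanishes unless $w\le\sigma$, and is nonzero for $w=\sigma$. In particular the $\xi_w$ are linearly independent.

\section{Tiles and Diagrams}

The \define{labels} are the elements of $I$, called \define{letters}, and two symbols $\circ$ and $\bullet$, which the bar interchanges. The labels $1,\ldots,n$ and $\circ$ are \define{positive}, and the others are negative. The positive one of $p$ and $\bar p$ is denoted $|p|$. The letters $1,\ldots,k$ are \define{small}, and $k+1,\ldots,n$ are \define{large}. We need two total orders, both reversed by the bar:
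\begin{gather*}
\bullet\prec\bar n\prec\cdots\prec\bar1\prec1\prec\cdots\prec n\prec\circ,\\
\bar n<\cdots<\overline{k+1}<\bullet<\bar k<\cdots<k<\circ<k+1<\cdots<n .
\end{gather*}
For $k=0$ the middle of the second line reads $\bar1<\bullet<\circ<1$.

A \define{tile} is a square with labeled edges, of one of two kinds:
\[
\text{straight: }\ \begin{matrix}&q&\\ p&\square&p\\&q&\end{matrix}
\qquad\qquad
\text{turning ($p\ne q$): }\ \begin{matrix}&q&\\ p&\square&q\\&p&\end{matrix}
\]
Labels are thought of as entering from the west and north and leaving to the south and east. The weight of a tile depends on a parameter $a$, and only the following tiles are allowed:
\[
\begin{array}{l|l|c}
\text{kind}&\text{condition}&\text{weight}\\ \hline
\text{straight}& p=q=\circ\ \text{ (the \define{empty} tile)}& a\\
& p\ne q, \text{ and } p\succ q \text{ or } q=\circ & 1\\ \hline
\text{turning}& \circ\in\{p,q\} \text{ and } p>q & 1\\
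& \circ\in\{p,q\} \text{ and } p<q & 1+\beta a\\
& q<p<\circ\ \text{ or }\ \circ<q<p & \beta\\
& p<\circ<q & \beta(1+\beta a)
\end{array}
\]

The reflecting piece is a \define{gate} $g\,|\,g'$, which receives the label $g$ from the west and sends $g'$ to the east. The allowed gates are
\[
\begin{array}{l|c}
\text{gate}&\text{weight}\\ \hline
g\,|\,g,\ \ g \text{ positive}&1\\
\circ\,|\,\bullet&1\\
g\,|\,\bar g,\ \ g \text{ small}&\beta
\end{array}
\]
No gate accepts a negative label.

A \define{row} consists of $2n$ tiles, in columns indexed from left to right by $I$, with a gate between columns $\bar1$ and $1$. We require that
\begin{enumerate}
\item neighboring pieces agree on their common edge;
\item the east label of column $n$ is $\circ$;
\item for $i>0$, the north label of column $i$ is the bar of the south label of column $\bar\imath$.
\end{enumerate}
A word $\mu=(\mu_i)_{i\in I}$ is \define{symmetric} if $\mu_{\bar\imath}=\overline{\mu_i}$; it is determined by either half. The \define{input} of a row is the symmetric word whose left half is formed by the north labels of columns $\bar n,\ldots,\bar1$. The \define{output} is the symmetric word whose right half is formed by the south labels of columns $1,\ldots,n$. For example, with $n=2$ and $k=0$, the row
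\[
\begin{array}{ccccccccccc}
&\bullet&&\circ&&&&\bar2&&\circ&\\
2&\square&2&\square&\circ&|&\bullet&\square&\bar2&\square&\circ\\
&\bullet&&2&&&&\bullet&&\bar2&
\end{array}
\]
has input $(\bullet,\circ,\bullet,\circ)$ and output $(2,\circ,\bullet,\bar2)$.

Let $(w,u)$ be separated at $k$, and let $v\in W_n$. Define three words indexed by $I$:
\begin{itemize}
\item $\lambda(w)$ is $(w^{-1}(i))$, with all entries $\le k$ replaced by $\circ$;
\item $\mu(u)$ is $(u^{-1}(i))$, with all entries $>k$ replaced by $\circ$ and all entries $<\bar k$ by $\bullet$;
\item $\nu(v)$ is $(v^{-1}(i))$.
\end{itemize}
The last two are symmetric. The replaced entries occur in increasing order, so the words determine $w$, $u$, and $v$.

A \define{diagram} for $(w,u,v)$ is a sequence of $2n$ rows, numbered $n,n-1,\ldots,\bar n$ from top to bottom, such that
\begin{itemize}
\item row $j$ has the label $\lambda(w)_j$ at its west end;
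\item the output of each row is the input of the row below;
\item the top row has input $\mu(u)$, and the bottom row has output $\nu(v)$.
\end{itemize}
The tile in column $i$ of row $j$ is given the parameter $y_i\ominus y_j\in\cK^C$. The \define{weight} $\wt(D)$ of a diagram $D$ is the product of the weights of its tiles and gates. It is zero if some row $j$ has an empty tile in column $j$. Let $\cD(w,u,v)$ be the set of diagrams in which this does not happen.

\section{The Product Formula}

\begin{thm}\label{main}
If $w\in\Perm(I)$ and $u\in W_n$ are separated at $k$, then
\[
\iota^*\xi^A_w\cdot\xi^C_u=\sum_{v\in W_n}\ \sum_{D\in\cD(w,u,v)}\wt(D)\ \xi^C_v .
\]
In particular, this holds in the equivariant cohomology and in the equivariant $K$-theory of $\mathrm{Fl}^C$.
\end{thm}

\begin{prop}\label{pos}
Let $D\in\cD(w,u,v)$. For $i>j$, the tile in column $i$ of row $j$ is straight and not empty, with $\circ$ on its west and east edges. The weight of $D$ is a nonzero polynomial in $\beta,\alpha_0,\ldots,\alpha_{n-1}$ with nonnegative integer coefficients, homogeneous of degree $\ell(w)+\ell(u)-\ell(v)$.
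\end{prop}

Thus each term is positive in the sense of Graham \cite{G1} when $\beta=0$. When $\beta=-1$, each $(-1)^{\ell(v)-\ell(w)-\ell(u)}\wt(D)$ is a nonnegative polynomial in the $-\alpha_i$, which is positivity in the sense of Anderson, Griffeth, and Miller \cite{AGM}.

Let $\cD_0(w,u,v)$ be the set of diagrams in $\cD(w,u,v)$ in which every turning tile involves $\circ$ and no gate changes a letter.

\begin{thm}\label{poly}
If $w\in\Perm(I)$ and $u\in W_n$ are separated at $k$, and $v\in W_n$, then the coefficient of $\bS^C_v$ in $\pi(\bS^A_w)\cdot\bS^C_u$ is
\[
C^v_{w,u}=\sum_{D\in\cD_0(w,u,v)}\ \prod (y_i-y_j).
\]
The product is over the empty tiles of $D$, with $i$ the column and $j>i$ the row, and $y_{\bar m}=z-y_m$.
\end{thm}

Since $n$ can be increased at will, this gives every coefficient.

\begin{ex}
Take $n=2$, $k=0$, $w=s_0$, and $u=\bar1\,2$. The west labels, from the top, are $2,\circ,1,\circ$, and the first input has left half $(\bullet,\circ)$. There are four diagrams of nonzero weight. We list the left halves of the outputs of their first three rows; the fourth row changes nothing. Here $\kappa_i=1+\beta\alpha_i$.
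\[
\begin{array}{ccc|c|c}
\text{row }2&\text{row }1&\text{row }\bar1&v&\text{weight}\\ \hline
(\bar2,\circ)&(\bar2,\circ)&(\bar2,1)&\bar1\,2&\alpha_0\\
(\bar2,\circ)&(\circ,\bar2)&(1,\bar2)&\bar2\,1&\kappa_0\\
(2,\bullet)&(\circ,\bar2)&(1,\bar2)&\bar2\,1&\kappa_0\kappa_1\\
(2,\circ)&(\circ,2)&(1,2)&\bar2\,\bar1&\beta\kappa_0\kappa_1
\end{array}
\]
For $\beta=0$ these are the terms of $c_1^2=(z-2y_1)c_1+2(c_2+y_1c_1)$, which is the first defining relation of $\bGamma$. For $\beta=-1$ and $y=z=0$ they say that, on a three-dimensional quadric, the class of a conic is twice that of a line minus that of a point.
\end{ex}

\section{Restriction, Structure Constants, and a Pieri Rule}

The identity is separated at $0$ from every $w$ with no negative descent.

\begin{cor}\label{restrict}
If $w(i)<w(i+1)$ for all $i<0$, the expansions of $\iota^*\xi^A_w$ and $\pi(\bS^A_w)$ are given by the diagrams for $(w,\id,v)$, with $k=0$. If $w$ moves only positive integers, exactly one of these diagrams has nonzero weight, and
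\[
\iota^*\xi^A_w=\xi^C_{\hat w},\qquad \pi(\bS^A_w)=\bS^C_{\hat w}.
\]
\end{cor}

The last equation is the theorem of Anderson and Fulton, and the one before it extends that theorem to equivariant $K$-theory. Every element of $\bLambda[x_+,y_+]$ is a $\Z[z,y]$-linear combination of the $\bS^A_w$ for $w$ with no negative descent \cite[\S4]{A}, so the corollary describes their comparison map completely.

Combining it with the two theorems gives products within type C.

\begin{cor}\label{const}
Suppose $w$ moves only positive integers, and $(w,u)$ is separated at $k$. Then Theorems~\ref{main} and~\ref{poly} compute $\xi^C_{\hat w}\cdot\xi^C_u$ and $\bS^C_{\hat w}\cdot\bS^C_u$.
\end{cor}

For instance, $w$ can be any ordinary permutation, and $\xi^C_u$ any Schubert class from the Lagrangian Grassmannian.

Let $\mathrm{IG}\subset\mathrm{Gr}$ be the Grassmannians of isotropic subspaces and of all subspaces $E\subset V$ of dimension $n-k$. Their Schubert classes are the $\xi^C_u$ and $\xi^A_w$ with no descent except at $k$. (For $u$ only descents at positions $i\ge0$ are counted; for $w$ we identify $E$ with $E^\perp$.) For $1\le p\le n+k$, the \define{special} Schubert variety of codimension $p$ in either Grassmannian is defined by $E\cap F_{p-k-1}\ne0$.

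\begin{cor}\label{pieri}
In the equivariant cohomology or $K$-theory of $\mathrm{IG}$, Theorem~\ref{main} computes the product of any Schubert class with the restriction of any Schubert class of $\mathrm{Gr}$. For $w=s_{k+1-p}\cdots s_{k-1}s_k$, it computes the product with the special Schubert class of codimension $p$ in $\mathrm{IG}$.
\end{cor}

\section{Proofs}

The plan is to show that sums over diagrams are compatible with the recursion \eqref{rec}, and then to evaluate them at the identity. The compatibility comes from two local relations, one for $\hat s_i$ with $i>0$ and one for $\hat s_0$.

In both relations $a$ and $b$ are variables, and
\[
A=1+\beta a,\quad B=1+\beta b,\quad \alpha=a\ominus b,\quad \kappa=1+\beta\alpha ,
\]
with $A$ and $B$ inverted. Then
\begin{equation}\label{scalars}
A=\kappa B,\qquad a=b+\alpha B=\kappa b+\alpha .
\end{equation}

Let $\st_a(p,q)$ and $\tu_a(p,q)$ be the weights of the straight and turning tiles with west label $p$ and north label $q$, taken to be $0$ if there is no such tile. Define operators on linear combinations of words of length two by
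\begin{align*}
L(a)(pq)&=\st_a(p,q)\,qp+\tu_a(p,q)\,pq,\\
\tau(pq)&=[p\succ q]\,qp+\beta\,[p>q]\,pq,\\
R(\alpha)&=1+\alpha\tau .
\end{align*}
So $L(a)$ takes the west and north labels of a tile to its south and east labels. Define $R'(\alpha)$ like $R(\alpha)$, but with $\prec$ replaced by the order $\prec'$ in which $\circ$ is moved from the top to the bottom. On words of length three, a subscript $1$ or $2$ means that an operator acts on the first two or the last two places.

The first lemma extends the Yang--Baxter equations of \cite{FGX} to our pair of orders.

\begin{lem}\label{ybe}
For any finite set of labels with two total orders $<$ and $\prec$, in which $\circ$ denotes the largest label for $\prec$,
\begin{align}
R_1(\alpha)\,L_2(b)\,L_1(a)&=L_2(a)\,L_1(b)\,R_2(\alpha),\label{col}\\
R'_2(\alpha)\,L_1(b)\,L_2(a)&=L_1(a)\,L_2(b)\,R'_1(\alpha).\label{row}
\end{align}
\end{lem}

\begin{proof}
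Form the operators $L$ and $R$ from the opposites of the orders $<$ and $\prec'$, and read all words backward. This gives the original $L$ and $R'$. So \eqref{row} follows from \eqref{col}.

Next we reduce \eqref{col} to the case where $\circ$ is also largest for $<$. For $p\ne q$ we have $\tu_a(p,q)=\epsilon(p,q)A^{[p<q]}$, where $\epsilon(p,q)$ is $1$ if $\circ\in\{p,q\}$, is $\beta$ if $p,\circ,q$ are distinct and cyclically increasing, and is $0$ otherwise. The coefficient of $pq$ in $R(\alpha)(pq)$ is $\kappa^{[p>q]}$.

Let $\chi(p)=[p>\circ]$, and change $<$ by moving the block of labels above $\circ$ to the bottom. This preserves $\epsilon$ and adds $\chi(p)-\chi(q)$ to $[p<q]$. Let $\Delta(\zeta_1,\zeta_2,\ldots)$ multiply a word $p_1p_2\cdots$ by $\prod\zeta_m^{\chi(p_m)}$. Each of the operators $O=L(a)$, $L(b)$, $R(\alpha)$ is then replaced by $\Delta(\zeta_2,\zeta_1)^{-1}\,O\,\Delta(\zeta_1,\zeta_2)$, where $(\zeta_1,\zeta_2)$ is $(1,A^{-1})$, $(1,B^{-1})$, $(A^{-1},B^{-1})$, respectively. Hence both sides of \eqref{col} are multiplied by $\Delta(B^{-1},A^{-1},1)^{-1}$ on the left and by $\Delta(1,A^{-1},B^{-1})$ on the right. This gives the reduction.

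Now $L(a)=\tau$ on words without $\circ$. For $p\ne\circ$,
\begin{align*}
L(a)(p\,{\circ})&=A\,p\,{\circ}+{\circ}\,p, & R(\alpha)(p\,{\circ})&=p\,{\circ},\\
L(a)({\circ}\,p)&=p\,{\circ}+{\circ}\,p, & R(\alpha)({\circ}\,p)&=\alpha\,p\,{\circ}+\kappa\,{\circ}\,p .
\end{align*}
Put $d_{pq}=\beta[p>q]$ and $m_{pq}=[p\succ q]$. We have $d_{pq}^2=\beta d_{pq}$ and $m_{pq}m_{qp}=0$, and $d_{pq}+d_{qp}=\beta$ for $p\neq q$. These give $\tau^2=\beta\tau$, so $R\tau=\tau R=\kappa\tau$, where $R=R(\alpha)$. We check \eqref{col} according to the number of times $\circ$ occurs in the word.

\emph{Three times.} Both sides multiply the word by $ab$.

\emph{Twice.} Let $\varepsilon_m$ be the word with the remaining label in place $m$. By \eqref{scalars}, both sides act by
\begin{align*}
\varepsilon_1&\mapsto aB\varepsilon_1+A\varepsilon_2+\varepsilon_3,\\
\varepsilon_2&\mapsto a\varepsilon_1+A\varepsilon_2+\varepsilon_3,\\
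\varepsilon_3&\mapsto a(\alpha\varepsilon_1+\kappa\varepsilon_2+\varepsilon_3).
\end{align*}

\emph{Once.} Let $f_m$ be the map that inserts $\circ$ in place $m$ of a word of length two without $\circ$. Composition with the four operators sends $(f_1,f_2,f_3)$ to
\begin{align*}
L_1(a)&:\ (f_1+f_2,\ f_1+Af_2,\ f_3\tau), & R_1&:\ (\kappa f_1+\alpha f_2,\ f_2,\ f_3R),\\
L_2(a)&:\ (f_1\tau,\ f_2+f_3,\ f_2+Af_3), & R_2&:\ (f_1R,\ \kappa f_2+\alpha f_3,\ f_3).
\end{align*}
So both sides of \eqref{col} act by
\begin{align*}
f_1&\mapsto \kappa f_1\tau+(f_2+f_3)R,\\
f_2&\mapsto \kappa f_1\tau+f_2(A+\alpha\tau)+Af_3R,\\
f_3&\mapsto (f_2+Af_3)\tau .
\end{align*}

\emph{Not at all.} The assertion is that $\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2$. The difference of these operators sends $pqr$ to
\[
m_{pq}\,(d_{pq}d_{qr}+d_{qp}d_{pr}-d_{pr}d_{qr})\,qpr
-m_{qr}\,(d_{pq}d_{qr}+d_{pr}d_{rq}-d_{pq}d_{pr})\,prq .
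\]
If $p\ne q$, then $r$ is below both $p$ and $q$ exactly when $p>q>r$ or $q>p>r$. So the first term vanishes, and the second vanishes in the same way.
\end{proof}

The second relation concerns the middle of a row: the tile in column $\bar1$, with parameter $a$, then the gate, then the tile in column $1$, with parameter $b$. These act on pairs $(g,r)$, where $g$ is the label moving east and $r$ is the entry of a symmetric word in position $\bar1$. The two tiles act by
\begin{align*}
P(g,r)&=\st_a(g,r)\,(g,r)+\tu_a(g,r)\,(r,g),\\
N(g,r)&=\st_b(g,\bar r)\,(g,r)+\tu_b(g,\bar r)\,(\bar r,\bar g).
\end{align*}
Let $G$ act on $g$ by the weighted sum over gates, and put $M(a,b)=NGP$. Let $K(\alpha)$ act on $r$, fixing a negative $r$ and sending a positive $r$ to $\kappa r+\alpha\bar r$.

\begin{lem}\label{refl}
On pairs $(g,r)$ for which $|g|$ and $|r|$ are not the same letter,
\[
K(\alpha)\,M(a,b)=M(b,a)\,K(\alpha).
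\]
\end{lem}

\begin{proof}
The operator $M=M(a,b)$ preserves the multiset $\{|g|,|r|\}$. Fix this multiset, the incoming label $g$, and the outgoing label $h$. The second entries of the incoming and outgoing pairs are then determined up to bars. So $M$ breaks into $2\times2$ blocks $M_{hg}$, which we write with the negative label first and with inputs indexing columns. Set
\[
H=\begin{pmatrix}0&1\\0&\beta\end{pmatrix},\qquad
X=\begin{pmatrix}b&0\\B&a\end{pmatrix}.
\]
In these bases $K=K(\alpha)$ is $1+\alpha H$. We must show that $KO=\widetilde OK$ for each block $O$, where the tilde interchanges $a$ and $b$.

The matrices with this property form a $\Z[\beta]$-algebra. It contains $H$. It also contains $X$, since by \eqref{scalars}
\[
KX=\begin{pmatrix}a&\alpha a\\A&\kappa a\end{pmatrix}=\widetilde XK .
\]
All the blocks are computed in Section~\ref{table}, and each is a polynomial in $H$ and $X$ over $\Z[\beta]$.
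\end{proof}

For $0\le i<n$, define an operator $\hat R_i$ on symmetric words as follows. For $i=0$ it applies $K(\alpha_0)$ in position $\bar1$ of the left half. For $i>0$ it applies $R(\alpha_i)$ in positions $\overline{i+1},\bar\imath$ of the left half. Since the bar reverses both orders, this is the same as applying $R(\alpha_i)$ in positions $i,i+1$ of the right half.

Adjoin new variables $t_j$, $j\in I$, fixed by $W_n$, and invert the $1+\beta t_j$. For one such variable $t$ and a label $g$, let $\cT_g(t)$ send a symmetric word $\mu$ to the weighted sum of the outputs of all rows with input $\mu$ and west label $g$, where column $i$ has parameter $y_i\ominus t$. A signed permutation acts on an operator by acting on its matrix entries.

\begin{lem}\label{commute}
If no letter occurs twice among $|g|,|\mu_1|,\ldots,|\mu_n|$, then for $0\le i<n$,
\[
\hat R_i\,\cT_g(t)\,\mu=\hat s_i(\cT_g(t))\,\hat R_i\,\mu .
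\]
\end{lem}

\begin{proof}
The parameters $a$ and $b$ of columns $m$ and $m+1$ satisfy $a\ominus b=\alpha_m$.

Suppose $i>0$. By \eqref{col}, we can move $R(\alpha_i)$ from the south to the north of columns $i,i+1$, interchanging their parameters. By condition (3) for a row, it now acts on the south of columns $\overline{i+1},\bar\imath$. Since $\alpha_{-i}=\alpha_i$, we can use \eqref{col} again to move it to the north of these columns, interchanging their parameters too. The two interchanges make up the action of $\hat s_i$.

For $i=0$, the parameters moved by $\hat s_0$ and the entry moved by $\hat R_0$ occur only in the middle of the row. The label entering the middle from the west is one of $g,\mu_{\bar n},\ldots,\mu_{\bar2}$, so Lemma~\ref{refl} applies.
\end{proof}

Fix $w$ with no descent below $k$, write $\lambda=\lambda(w)$, and put
\[
Z=\cT_{\lambda_{\bar n}}(t_{\bar n})\cdots\cT_{\lambda_n}(t_n).
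\]
The coefficient of $\nu(v)$ in $Z\mu(u)$ is the sum of the weights of all diagrams for $(w,u,v)$, computed with the parameters $y_i\ominus t_j$.

A row with west label $g$ changes the multiset $\{|\mu_1|,\ldots,|\mu_n|\}$ by adding $|g|$ and removing one $\circ$, and $\hat R_i$ does not change it. For $\mu(u)$ this multiset consists of the small letters and $n-k$ copies of $\circ$. Each large letter occurs once in $\lambda$. So $Z\mu(u)$ is a combination of words $\nu(v)$, and Lemma~\ref{commute} applies to every row. Thus
\begin{equation}\label{Zcomm}
\hat R_i\,Z=\hat s_i(Z)\,\hat R_i\quad\text{on the span of the words }\mu(u).
\end{equation}

To evaluate at the identity we need ordinary tilings, in which tiles agree along all common edges and there are no gates. Take the rectangle with columns $k+1,\ldots,n$ and rows $n,\ldots,\bar n$ from top to bottom. Put $\lambda$ on its west side, $\circ$ along its north and east sides, and $k+1,\ldots,n$ on its south side. Let $\cG_w(y_{k+1},\ldots,y_n;t)$ be the sum of the weights of its tilings, with parameters $y_i\ominus t_j$. The next lemma is a form of the bumpless pipe dream formula \cite{We}, \cite{FGX}; we include a proof in our conventions.

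\begin{lem}\label{rect}
In $\cK^A$, for every $\sigma\in\Perm(I)$,
\[
\cG_w(y_{\sigma(k+1)},\ldots,y_{\sigma(n)};y)=\xi^A_w(\sigma).
\]
\end{lem}

\begin{proof}
Only $\circ$ and large letters occur, and on these $<$ and $\prec'$ agree. We have $s_jw<w$ exactly when $\lambda_j>\lambda_{j+1}$. In that case $s_jw$ has no descent below $k$, and $\lambda(s_jw)$ is $\lambda$ with these two entries interchanged.

Apply \eqref{row} to rows $j$ and $j+1$, one column at a time, with $a=y_i\ominus t_{j+1}$ and $b=y_i\ominus t_j$. Here $\alpha=t_j\ominus t_{j+1}$ for every column, and $R'(\alpha)$ has no effect on the coefficient of ${\circ}\,{\circ}$ at the east side. Writing a tilde for the interchange of $t_j$ and $t_{j+1}$, we get
\[
\cG_w=\begin{cases}\widetilde\cG_w&\text{if } s_jw>w,\\
(1+\beta\alpha)\,\widetilde\cG_w+\alpha\,\widetilde\cG_{s_jw}&\text{if } s_jw<w.\end{cases}
\]
So the left side of the lemma satisfies \eqref{rec}.

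It remains to take $\sigma=\id$, where an empty tile in column $j$ of row $j$ has weight zero. In a tiling of nonzero weight, the last tile of the top row has $\circ$ on its north and east edges, so a letter enters it from the west and turns south. All north labels of this row are $\circ$, so this letter is $\lambda_n$, and it has come straight across. Below this tile, column $n$ has only straight tiles with west label $\circ$, because its east labels are $\circ$. The same argument now applies to row and column $n-1$, and so on. Hence $\lambda_j$ leaves at the bottom of column $j$ for each $j>k$. This forces $w=\id$, and then there is one such tiling, of weight $1$.
\end{proof}

\begin{lem}\label{base}
The coefficient of $\nu(\id)$ in $Z\mu(u)$ is $[u=\id]\,\cG_w$.
\end{lem}

\begin{proof}
Consider a row of a diagram whose output has a positive right half. Tiles only rearrange labels, so all labels entering the right half of the row are positive. Therefore the gate is $g\,|\,g$ with $g$ positive, and the south labels of the left half are negative. So exactly one label leaving the left half is positive. The west label of the row is positive, hence all north labels of the left half are negative. It follows that the west label goes straight across the left half, through tiles of weight $1$. The north labels of the right half then form the right half of the input, which is again positive.

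Apply this to the rows of a diagram with output $\nu(\id)$, from the bottom up. It identifies such diagrams, preserving weights, with ordinary tilings of columns $1,\ldots,n$ that have $\lambda$ on the west, $\circ$ on the east, $\mu(u)_1,\ldots,\mu(u)_n$ on the north, and $1,\ldots,n$ on the south.

Letters move only south and east, so a small letter $m$ enters at the top of a column at most $m$. By induction on $m$, it enters in column $m$ and goes straight down. Hence $u=\id$. The first $k$ columns consist of straight tiles, which have weight $1$ because $\lambda_j\succ m$. The remaining columns form a tiling counted by $\cG_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\sigma\in W_n$, define linear functionals by
\[
\phi_\sigma(\nu(v))=\xi^C_v(\sigma),\qquad \psi_\sigma(\mu(u))=\xi^C_u(\sigma),
\]
where $v$ is arbitrary and $u$ has no descent above $k$. The two orders agree on the labels of the words $\nu(v)$, and they agree on the labels of the words $\mu(u)$. For $i\geq 0$, we have $\hat s_iu<u$ exactly when $\mu(u)_i>\mu(u)_{i+1}$. In that case $\hat s_iu$ has no descent above $k$, and $\mu(\hat s_iu)$ is obtained by permuting the positions of $\mu(u)$ by $\hat s_i$. The corresponding statements hold for $\nu(v)$. So \eqref{rec} says that, for $s=\hat s_i$ with $s\sigma>\sigma$,
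\[
\phi_{s\sigma}=s(\phi_\sigma)\,\hat R_i,\qquad \psi_{s\sigma}=s(\psi_\sigma)\,\hat R_i .
\]

We claim that $\phi_\sigma Z=\sigma(\cG_w)\,\psi_\sigma$ for all $\sigma$. For $\sigma=\id$ this is Lemma~\ref{base}. If it holds for $\sigma$, and $s\sigma>\sigma$, then by \eqref{Zcomm}
\begin{align*}
\phi_{s\sigma}Z=s(\phi_\sigma)\,\hat R_iZ=s(\phi_\sigma Z)\,\hat R_i
&=s\sigma(\cG_w)\,s(\psi_\sigma)\,\hat R_i\\
&=s\sigma(\cG_w)\,\psi_{s\sigma}.
\end{align*}
The claim follows by induction on length.

Evaluate the claim on $\mu(u)$, and then set $t_j=y_j$ for all $j\in I$. The left side becomes $\sum_v\sum_D\wt(D)\,\xi^C_v(\sigma)$. By Lemma~\ref{rect}, the right side becomes $\pi(\xi^A_w(\sigma))\,\xi^C_u(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pos}]
We show, going down the diagram, that the input $\mu$ of row $j$ has no $\circ$ in a position greater than $j$. This is vacuous for $j=n$. Assume it for $j$.

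No column $i>j$ of row $j$ has north label $\circ$. For $i\le0$ this is the assumption. For $i>0$, the north label is the bar of the south label of column $\bar\imath$. That south label is $\lambda_j$ or some $\overline{\mu_m}$ with $m\ge i$, and none of these is $\bullet$.

A tile with east label $\circ$ and a different north label is straight, with west label $\circ$. A gate sends out $\circ$ only if it receives $\circ$. Working from the east end, we see that the tiles in columns $i>j$ are as stated, and that column $j$ has east label $\circ$. The tile there is not empty, so no column $i\ge j$ has south label $\circ$. These south labels are the entries of the output in positions $i\ge j$: for $i>0$ this is the definition, and if $j\le i\le 0$ it holds because the whole right half is straight. This completes the induction.

So only parameters $y_i\ominus y_j$ with $i\le j$ enter the weight, with $i<j$ for empty tiles. Since
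\[
1+\beta(y_i\ominus y_j)=\prod_{m=i}^{j-1}(1+\beta\alpha_m)
\]
and $\alpha_{-m}=\alpha_m$, each weight is a nonzero homogeneous polynomial in $\beta,\alpha_0,\ldots,\alpha_{n-1}$ with nonnegative coefficients. These elements are algebraically independent, so the weights cannot cancel. Their sum is homogeneous of degree $\ell(w)+\ell(u)-\ell(v)$, by Theorem~\ref{main} and the independence of the $\xi^C_v$. Hence each has this degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
Set $\beta=0$. The $\bS^C_v$, for $v$ in $\bigcup_m W_m$, form a basis of $\bGamma[x_+,y_+]$ over $\Z[z,y_+]$; see \cite[\S11]{AF}, and \cite{IMN} for $z=0$. For a signed permutation $\sigma$, consider the substitution
\[
x_i\mapsto z-y_{\sigma(i)},\qquad c\mapsto\prod_{i>0}\frac{1+y_{\sigma(i)}}{1+y_i},\qquad y_{\bar\imath}=z-y_i .
\]
The degeneracy locus formulas of \cite[\S\S10--11]{AF}, restricted to the fixed point $\sigma$, say that it takes $\bS^C_v$ to $\xi^C_v(\sigma)$ and $\pi(\bS^A_w)$ to $\pi(\xi^A_w(\sigma))$.

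Apply this, for each $\sigma\in W_n$, to the equation defining the $C^v_{w,u}$. The terms with $v\notin W_n$ vanish, leaving
\[
\iota^*\xi^A_w\cdot\xi^C_u=\sum_{v\in W_n}C^v_{w,u}\,\xi^C_v .
\]
The $\xi^C_v$ remain independent at $\beta=0$, so we may compare coefficients with Theorem~\ref{main}. At $\beta=0$ only the diagrams in $\cD_0(w,u,v)$ survive, and their nonempty tiles and gates have weight $1$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{restrict} and~\ref{const}]
Only the assertion about a single diagram needs an argument. Here $k=0$, the first input has $\circ$ in every positive position, and $\lambda_j$ is the large letter $w^{-1}(j)$ for $j>0$ and is $\circ$ for $j\le0$.

Suppose that $j>0$ and that the input of row $j$ has right half $(\circ,\ldots,\circ,\lambda_{j+1},\ldots,\lambda_n)$. No turning tile has a large west label and a negative north label, so $\lambda_j$ crosses the left half and the gate. By Proposition~\ref{pos} it turns south in column $j$ at the latest. If it turned earlier, the tile in column $j$ would be empty. So the row is determined, it has weight $1$, and its output has right half $(\circ,\ldots,\circ,\lambda_j,\ldots,\lambda_n)$.

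After row $1$ the word is $\nu(\hat w)$. In a row with this input and west label $\circ$, no north label is $\circ$. Working from the east end, all its tiles are straight, and the word is unchanged. So there is one diagram, with $v=\hat w$ and weight $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pieri}]
Two elements with no descent except at $k$ are separated at $k$, and pullback from $\mathrm{IG}$ to $\mathrm{Fl}^C$ is injective and preserves Schubert classes. This gives the first statement. The given $w$ indexes the special Schubert variety of $\mathrm{Gr}$, so it remains to recall why special classes restrict to special classes, cf.~\cite{BKT}, \cite{LR}.

Over either Grassmannian, let $\rho$ be the projection of the tautological projective bundle $\PP(E)$, and let $\eta\colon\PP(E)\to\PP(V)$ be the natural map. Both $GL(V)$ and $Sp(V)$ are transitive on $\PP(V)$, so $\eta$ is a fiber bundle in both cases. The smooth variety $\eta^{-1}\PP(F_{p-k-1})$ maps birationally onto the special Schubert variety, which has rational singularities. So in either theory the special class is $\rho_*\eta^*$ applied to the class of $\PP(F_{p-k-1})$. Since $\rho$ is a projective bundle, $\rho_*$ commutes with restriction from $\mathrm{Gr}$ to $\mathrm{IG}$.
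\end{proof}

\section{Table for the Middle of a Row}\label{table}

Here we compute the blocks used in Lemma~\ref{refl}. Write $\{|g|,|r|\}=\{p,q\}$ with $p\preceq q$; equality occurs only for $p=q=\circ$. Put $Q=NG$, so that
\begin{equation}\label{MQ}
M(g,r)=\st_a(g,r)\,Q(g,r)+\tu_a(g,r)\,Q(r,g).
\end{equation}
If $g$ is negative, $Q(g,r)=0$. The other values are read from the lists of tiles and gates, in six cases.

\smallskip\noindent
(1) $p=q=\circ$:
\begin{align*}
Q(\circ,\bullet)&=b(\circ,\bullet)+B(\circ,\circ)+(\bullet,\bullet),\\
Q(\circ,\circ)&=(\circ,\circ)+(\bullet,\bullet).
\end{align*}
(2) $p$ small, $q=\circ$:
\begin{align*}
Q(\circ,\bar p)&=(\circ,\bar p)+(p,\bullet),\qquad Q(\circ,p)=(\circ,p)+(\bar p,\bullet),\\
Q(p,\bullet)&=(p,\bullet)+B(\circ,\bar p)+\beta(\bar p,\bullet)+\beta B(\circ,p),\\
Q(p,\circ)&=(p,\circ)+\beta(\bullet,\bar p)+\beta(\bar p,\circ)+\beta^2(\bullet,p).
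\end{align*}
(3) $p$ large, $q=\circ$:
\begin{align*}
Q(\circ,\bar p)&=(\circ,\bar p)+B(p,\bullet)+\beta B(p,\circ), & Q(p,\bullet)&=(p,\bullet)+(\circ,\bar p),\\
Q(\circ,p)&=(\circ,p)+(\bar p,\bullet)+\beta(\bar p,\circ), & Q(p,\circ)&=(p,\circ).
\end{align*}
(4) $p$ and $q$ small:
\begin{align*}
Q(q,\bar p)&=(q,\bar p)+\beta(p,\bar q),\qquad Q(q,p)=(q,p)+\beta(\bar p,\bar q),\\
Q(p,\bar q)&=0,\qquad Q(p,q)=(p,q)+\beta(\bar q,\bar p)+\beta(\bar p,q)+\beta^2(\bar q,p).
\end{align*}
(5) $p$ small, $q$ large:
\begin{align*}
Q(q,\bar p)&=(q,\bar p), & Q(p,\bar q)&=\beta B(q,\bar p)+\beta^2B(q,p),\\
Q(q,p)&=(q,p), & Q(p,q)&\ \text{as in (4)}.
\end{align*}
(6) $p$ and $q$ large:
\begin{align*}
Q(q,\bar p)&=(q,\bar p)+\beta(p,\bar q), & Q(p,\bar q)&=0,\\
Q(q,p)&=(q,p), & Q(p,q)&=(p,q).
\end{align*}

With $H$ and $X$ as in Lemma~\ref{refl}, set
\[
Y=1+\beta X=\begin{pmatrix}B&0\\ \beta B&A\end{pmatrix},\qquad
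J=(H-\beta)Y=\begin{pmatrix}0&A\\0&0\end{pmatrix},
\]
and note that $(H-\beta)X=\left(\begin{smallmatrix}1&a\\0&0\end{smallmatrix}\right)$. Substituting in \eqref{MQ} gives the following blocks $M_{hg}$. For a value of $g$ that is not listed, all blocks are zero.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c||c|c|c|c|}
\hline
\text{case}&g&h=q&h=p&h=\bar p&h=\bar q\\ \hline\hline
(1)&q&X&&&(H-\beta)X\\
&\bar q&XJ&&&J\\ \hline
(2)&q&1&1&H&\beta H\\
&p&Y&1&\beta+J&\beta H\\
&\bar p&J&J&0&0\\ \hline
(3)&q&1&Y&H&0\\
&p&1&1&H&0\\
&\bar p&J&YJ&0&0\\
&\bar q&\beta J&\beta J&0&0\\ \hline
(4)&q&1&\beta&\beta H&\beta^2H\\ \hline
(5)&q&1&0&0&0\\
&p&\beta Y&0&0&0\\
&\bar p&\beta J&0&0&0\\ \hline
(6)&q&1&\beta&0&0\\
&\bar p&\beta J&\beta^2J&0&0\\ \hline
\end{array}
\]

\end{document}
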